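\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{\bf Ricci Flow From A Surface With Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\Sigma,d)$ be a compact surface of bounded integral curvature, possibly with cusps. We give a necessary and sufficient condition on the cusps for $(\Sigma,d)$ to be the initial metric space of a Ricci flow with bounded total curvature. We deduce that such a flow exists whenever the surface satisfies a Poincar\'e inequality, and we construct spheres with a single cusp from which no such flow starts. This answers a question of Flaim and Royo Abrego.
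\end{abstract}

\maketitle

\section{Introduction}

In \cite{FR}, Flaim and Royo Abrego ran the Ricci flow from surfaces of bounded integral curvature. Their existence theorem reads as follows.

\begin{thm}[Flaim--Royo Abrego]\label{FR}
Let $(\Sigma,d)$ be a compact Reshetnyak surface without cusps, with curvature measure $\omega$. There is a Ricci flow $g(t)$ on $\Sigma$, defined for small $t>0$, whose distances $d_t$ and curvature measures $\omega_t$ satisfy, as $t\to0$,
$$
d_t\to d\ \text{ uniformly},\qquad \omega_t\rightharpoonup\omega,\qquad |\omega_t|\rightharpoonup|\omega|.
$$
\end{thm}

Let us explain the terms. All surfaces are closed, connected and oriented. Fix a smooth metric $g_*$ on $\Sigma$, with curvature $K_*$ and area measure $\mu_*$. Let $\V$ be the set of $u\in L^1(\Sigma)$ such that $\Delta u$ is a finite signed measure. Each $u\in\V$ is represented locally as a difference of subharmonic functions. To $g=e^{2u}g_*$ we attach
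$$
\mu=e^{2u}\mu_*,\qquad \omega=K_*\mu_*-\Delta u,\qquad d(p_1,p_2)=\inf_\gamma\int_\gamma e^u,
$$
where $\gamma$ runs over the piecewise smooth paths from $p_1$ to $p_2$. If $d$ is finite, then it is a distance inducing the topology of $\Sigma$, and $(\Sigma,d)$ is called a compact Reshetnyak surface. These are the Alexandrov surfaces of bounded integral curvature \cite{Re,Tr,Fi}. They have finite area, and $\omega(\{p\})\le2\pi$ for every $p$. A point with $\omega(\{p\})=2\pi$ is a \emph{cusp}.

For curvature bounded below, the flow was obtained earlier by Simon \cite{Si} and Richard \cite{Ri}. As noted in \cite{FR}, Theorem \ref{FR} also follows from \cite{DGGZ}. The proof in \cite{FR} relies on the convergence theorem of Reshetnyak and Chen--Li \cite{Re,CL}, which excludes cusps, and it is left open there whether Theorem \ref{FR} holds when cusps are present. We show that in general it does not, and we determine exactly when it does.

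There is only one candidate for the flow. By Topping--Yin \cite{TY2}, every metric $g=e^{2u}g_*$ of finite area starts a Ricci flow $g(t)=e^{2u_t}g_*$ with $e^{2u_t}\to e^{2u}$ in $L^1$. It is unique, and we call it the \emph{canonical flow}. Two effects compete at a cusp. By time $t$, the part of the cusp whose area is of order $t$ has been replaced by a small cap. Meanwhile each thin neck in the remaining part has turned into a nearly hyperbolic collar, which can be very long. Both effects can be read off from the mean values of the conformal factor on circles, once these are averaged at the right scale.

Near a cusp $p$, take a conformal coordinate $z$, defined on a neighborhood of $\overline{D_2}=\{|z|\le2\}$, with
\begin{equation}\label{small}
z(p)=0,\qquad |\omega|(D_2\setminus\{0\})\le1.
\end{equation}
Put $z=e^{-x-i\theta}$ and $E_y=\{|z|\le e^{-y}\}$, and write $g=e^{2w}(dx^2+d\theta^2)$. A bar will denote the mean value in $\theta$. We call
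$$
a(x)=e^{\bar w(x)},\qquad x\ge0,
$$
the \emph{profile} of the cusp. Both $a$ and $a^2$ are integrable, by Corollary \ref{cusp} below. For $0<t<\int_0^1a^2$ and $x\ge1$, define $X_t$ and $r=r_t(x)\in(0,x)$ by
\begin{equation}\label{radius}
\int_{X_t}^\infty a^2=t,\qquad r\int_{x-r}^{x+r}a^2=t,
\end{equation}
and set
$$
a_t(x)=\Big(\frac1{2r}\int_{x-r}^{x+r}a^2\Big)^{1/2}=\frac{\sqrt{t/2}}{r_t(x)}.
$$
The function $r_t$ is the critical radius of the potential $a^2/t$, known from the work of Otelbaev and Shen on Schr\"odinger operators; see \cite{CS,Sh}. Our main theorem is stated in terms of $a_t$.

\begin{thm}\label{main}
Let $(\Sigma,d)$ be a compact Reshetnyak surface and $g(t)$ its canonical flow. Then $|\omega_t|(\Sigma)\le|\omega|(\Sigma)$. As $t\to0$, we have $\omega_t^\pm\rightharpoonup\omega^\pm$, and $d_t\to d$ locally uniformly away from the cusps. Moreover, the following are equivalent:
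\begin{itemize}
\item[(a)] some Ricci flow on a closed surface, with $\int|K|$ bounded, converges to $(\Sigma,d)$ in the Gromov--Hausdorff sense as $t\to0$;
\item[(b)] $d_t\to d$ uniformly on $\Sigma\times\Sigma$;
\item[(c)] at every cusp,
\begin{equation}\label{criterion}
\lim_{t\to0}\int_1^{X_t}a_t\,dx=\int_1^\infty a\,dx.
\end{equation}
\end{itemize}
Any flow as in {\rm(a)} is isometric to the canonical flow.
\end{thm}

\begin{rem}
Thus the conclusion of Theorem \ref{FR} holds if and only if \eqref{criterion} holds at every cusp. The coordinate in \eqref{small} may be chosen freely. We make no claim about flows whose total curvature is unbounded as $t\to0$.
\end{rem}

The condition \eqref{criterion} is satisfied by a large class of cusps.

\begin{cor}\label{gap}
The conclusion of Theorem \ref{FR} holds for a compact Reshetnyak surface if, at every cusp,
\begin{equation}\label{capacity}
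\mu(E_x)=O(1/x)\qquad\text{as }x\to\infty.
\end{equation}
This is the case under either of the following assumptions:
\begin{itemize}
\item[(1)] the Poincar\'e inequality $\inf_{c\in\R}\int|f-c|^2d\mu\le C\int|\nabla f|^2d\mu_*$ holds for all smooth $f$;
\item[(2)] $\omega\le C\mu$ in a punctured neighborhood of each cusp.
\end{itemize}
\end{cor}

In general \eqref{criterion} fails, and the rate in \eqref{capacity} cannot be weakened at all.

\begin{thm}\label{examples}
Let $\Psi:(0,1]\to(0,\infty)$ be continuous, and let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. For each of the properties below, there is a rotationally symmetric compact Reshetnyak sphere, smooth except at one cusp, which has that property.
\begin{itemize}
\item[(1)] The canonical flow satisfies $\diam(S^2,d_t)\ge\Psi(t)$ for all small $t$.
\item[(2)] $\mu(E_x)\le\psi(x)/x$ for $x\ge1$, and $\limsup_{t\to0}\diam(S^2,d_t)=\infty$.
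\end{itemize}
\end{thm}

By Theorem \ref{main}, no Ricci flow with bounded total curvature starts from the sphere in (2), nor from the sphere in (1) when $\Psi$ is unbounded.

Section 2 collects the facts we need about cusps and about the canonical flow. Section 3 contains the proof of Theorem \ref{main}. Corollary \ref{gap} and Theorem \ref{examples} are proved in Section 4.

\section{Preliminary}

In a conformal coordinate, a Ricci flow $v\,|dz|^2$ is a solution of $\partial_tv=\Delta\log v$. We quote two theorems.

\begin{thm}[Topping--Yin \cite{TY2,TY1}]\label{TY}
\
\begin{itemize}
\item[(1)] If $0<\int e^{2u}d\mu_*<\infty$, there is a smooth Ricci flow $e^{2u_t}g_*$, defined for small $t>0$, with $e^{2u_t}\to e^{2u}$ in $L^1$ as $t\to0$.
\item[(2)] Let $v>0$ be a smooth solution of $\partial_tv=\Delta\log v$ on $D_r\times(0,T]$, with $v(t)\to v_0$ in $L^1(D_r)$. If $\int_{D_r}v_0\le T$, then $v(T)\le C_0T/r^2$ on $D_{r/2}$, where $C_0$ is universal.
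\end{itemize}
\end{thm}

Part (2) is the local $L^1$--$L^\infty$ estimate of \cite{TY1}, rescaled and applied from a small positive time.

\begin{thm}[Reshetnyak, Chen--Li]\label{RCL}
\
\begin{itemize}
\item[(1)] Let smooth functions $u_k$ converge in $L^1$ to $u\in\V$. Assume that $|\omega_k|(\Sigma)$ is bounded, and that no weak limit of a subsequence of $\omega_k^+$ has an atom of mass $\ge2\pi$. Then $d_k\to d$ uniformly.
\item[(2)] An isometry between compact Reshetnyak surfaces is a conformal diffeomorphism, possibly reversing orientation, and it preserves the area measure.
\end{itemize}
\end{thm}

Part (1) is \cite[Theorem 4.13]{CL}, which is stated for metrics rescaled to diameter one. The scaling factors converge here because $u_k\to u$. For (2), see \cite[Theorem 2.26]{Tr} and \cite[Theorem 4.175]{Fi}.

For an annulus with small total curvature, Li, Sun and Tang \cite[Theorem 1.7]{LST} compare the width and the area with exponentials of the mean value of the conformal factor. We need a form of this comparison with rotationally symmetric upper and lower bounds. In the next lemma the center of the coordinate need not be a cusp.

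\begin{lem}\label{cylinder}
Let $g=e^{2U}|dz|^2=e^{2w}(dx^2+d\theta^2)$ on $D_2$, with $\|U\|_{L^1(D_2)}+|\omega|(D_2)\le\Lambda$. Then $\bar w$ is Lipschitz on $[0,\infty)$, and
\begin{equation}\label{slope}
\bar w'(x)=-1+\frac{\omega(E_x)}{2\pi}\quad\text{a.e.}
\end{equation}
There is a function $\kappa(x)\ge0$ with $|w-\bar w|\le\kappa$, such that $\int_I\kappa\le C(\Lambda)$ for every interval $I$ of length at most $2$. Consequently,
\begin{equation}\label{width}
\int_y^Xe^{\bar w}dx\le C(\Lambda)\dist(\partial E_y,\partial E_X)\qquad\text{for }y\ge0,\ X\ge y+1.
\end{equation}
If $|\omega|(D_2\setminus\{0\})\le1$, then also $\int_Ie^{2\kappa}\le C(\Lambda)$.
\end{lem}

\begin{proof}
We have $w=U-x$ and
$$
U(z)=-\frac1{2\pi}\int_{D_2}\log|z-\zeta|\,d\omega(\zeta)+h(z),
$$
where $h$ is harmonic and $\|h\|_{L^1(D_2)}\le C\Lambda$. Hence $|h|\le C\Lambda$ on $E_0$. The mean value of $\log|z-\zeta|$ in $\theta$ is $\log\max(|z|,|\zeta|)$, which gives \eqref{slope}. If $|\zeta|=e^{-\xi}$, then
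$$
\big|\log|z-\zeta|-\log\max(|z|,|\zeta|)\big|\le k(x-\xi),\qquad k(x)=-\log(1-e^{-|x|}),
$$
and the left side vanishes for $\zeta=0$. Let $\nu$ be the image under $\zeta\mapsto\xi$ of the restriction of $|\omega|$ to $D_2\setminus\{0\}$. We can take
$$
\kappa=C\Lambda+\frac1{2\pi}k*\nu.
$$
The bound on $\int_I\kappa$ follows from $k\in L^1(\R)$. If $\nu(\R)\le1$, Jensen's inequality gives $e^{2\kappa}\le C(\Lambda)(1+e^{k/\pi}*\nu)$. The function $e^{k/\pi}$ is bounded away from $x=0$ and is $O(|x|^{-1/\pi})$ near it, so the last assertion follows.

A path joining the two circles in \eqref{width} has length at least $\int_y^Xe^{\bar w-\kappa}dx$. Cut $[y,X]$ into intervals with lengths between $1$ and $2$. On each of them $\bar w$ has bounded oscillation, and Jensen's inequality yields \eqref{width}.
\end{proof}

If $\omega(\{0\})>2\pi$, then $\bar w\to\infty$ by \eqref{slope}, so both the area and the distance to the center are infinite. The borderline case is described next.

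\begin{cor}\label{cusp}
Let $u\in\V$ and $\omega(\{p\})=2\pi$, and let $z$ satisfy \eqref{small}. Put $a=e^{\bar w}$ and $V_\pm=a^2e^{\pm2\kappa}$. Then $|(\log a)'|\le1$ and $V_-\le e^{2w}\le V_+$. There is $C_*\ge1$ such that
\begin{equation}\label{mass}
C_*^{-1}\int_Ia^2\le\int_IV_-\le\int_IV_+\le C_*\int_Ia^2
\end{equation}
for every interval $I\subset[0,\infty)$ of length at least $1$. The point $p$ is at finite distance if and only if $\int_0^\infty a<\infty$. In that case $\mu(E_0)<\infty$ and $\diam(E_y,d)\to0$ as $y\to\infty$.
\end{cor}

\begin{proof}
The slope bound follows from \eqref{slope}. Cutting $I$ as above, we obtain \eqref{mass} and $\int_I\sqrt{V_+}\le C\int_Ia$. The latter bounds the length of radial rays, so together with \eqref{width} it gives the criterion for finite distance. If $a$ is integrable, the slope bound forces $a\to0$. Then $a^2$ is integrable, and the area is finite by \eqref{mass}.

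The last assertion follows from a simple fact which we will use again. If a metric is at most $F(x)^2(dx^2+d\theta^2)$ on $I\times S^1$, and $|I|\ge1$, then
\begin{equation}\label{diameter}
\diam(I\times S^1)\le(2+\pi)\int_IF.
\end{equation}
Indeed, any two points can be joined radially to a circle on which $F\le\int_IF$.
\end{proof}

We recall two standard facts about Ricci flows on a closed surface, defined for $0<t<T$. The maximum principle gives
\begin{equation}\label{AB}
K\ge-\frac1{2t},\qquad\text{that is, }g(t)/t\text{ is nonincreasing.}
\end{equation}
For two flows $vg_*$ and $v'g_*$, we have $\partial_t(v-v')=\Delta(\log v-\log v')$. By Kato's inequality,
\begin{equation}\label{contraction}
\|v(t)-v'(t)\|_{L^1}\text{ is nonincreasing.}
\end{equation}
In particular the canonical flow is unique.

The next lemma is proved in \cite[Section 3]{FR} for surfaces without cusps. The approximation used there needs only finite area.

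\begin{lem}\label{flow}
Let $u\in\V$ and $\mu(\Sigma)<\infty$. Then the canonical flow satisfies
$$
|\omega_t|(\Sigma)\le|\omega|(\Sigma),\qquad \|e^{2u_t}-e^{2u}\|_{L^1}\le2t\,|\omega|(\Sigma).
$$
As $t\to0$, $u_t\to u$ in $W^{1,1}$ and $\omega_t^\pm\rightharpoonup\omega^\pm$.
\end{lem}

\begin{proof}
Let $P_s$ be the heat semigroup of $g_*$ and $u^k=P_{1/k}u$. Since $e^{2u^k}\le P_{1/k}e^{2u}$, we have $e^{2u^k}\to e^{2u}$ in $L^1$. The corresponding curvature measures are $\omega^k=P_{1/k}\omega+(K_*-P_{1/k}K_*)\mu_*$, so $\limsup|\omega^k|(\Sigma)\le|\omega|(\Sigma)$.

The smooth flows $v^k(t)g_*$ starting from $e^{2u^k}g_*$ exist as long as their area is positive \cite{Ha,Ch}, hence on a common time interval. Applying \eqref{contraction} to time translates, we get $\|\partial_tv^k\|_{L^1}\le2|\omega^k|(\Sigma)$. By \eqref{contraction} again, $v^k(t)\to e^{2u_t}$ in $L^1$. Thus $t\mapsto e^{2u_t}\in L^1$ is Lipschitz with constant $2|\omega|(\Sigma)$. This gives both inequalities, since $\partial_t\mu_t=-2\omega_t$.

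Now $\Delta u_t$ is bounded in $L^1$. So the functions $u_t$, with their mean values subtracted, are precompact in $W^{1,1}$. As $u_t\to u$ in measure, we get $u_t\to u$ in $W^{1,1}$, and then $\omega_t\rightharpoonup\omega$. Any subsequential limits of $\omega_t^+$ and $\omega_t^-$ have difference $\omega$ and total mass at most $|\omega|(\Sigma)$. Hence they are $\omega^+$ and $\omega^-$.
\end{proof}

\section{Convergence of the distance along the flow}

Throughout this section $g(t)$ is the canonical flow and $\cS=\{p:\omega(\{p\})=2\pi\}$. This set is finite. Constants may depend on the initial metric and on the coordinates, but not on $t$, $x$ or $y$. We begin away from $\cS$.

\begin{lem}\label{local}
If $u\in\V$ and $\mu(\Sigma)<\infty$, then $d_t\to d$ locally uniformly on $(\Sigma\setminus\cS)\times(\Sigma\setminus\cS)$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. By the Cauchy--Schwarz inequality, around each point of $\cS$ there is a circle $\partial E_{y'}$, with $y'\in[y,y+1]$ depending on $t$, such that
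\begin{equation}\label{circle}
\mathrm{Length}(\partial E_{y'},g(t))\le\big(2\pi\mu_t(E_y)\big)^{1/2}.
\end{equation}
The same holds for $g$. Take $y$ so large that the disks $E_y$ are disjoint, and that these circles have total length less than $\epsilon$, both for $g$ and for all small $t$.

Let $\chi:\Sigma\to[0,1]$ be smooth, vanish near $\cS$, and equal $1$ outside the disks $E_{y+1}$. Let $\tilde d_t$ and $\tilde d$ be the distances of $e^{2\chi u_t}g_*$ and $e^{2\chi u}g_*$. By Lemma \ref{flow}, the curvature measure of $e^{2\chi u_t}g_*$ is $\chi\omega_t+f_t\mu_*$, where $f_t$ converges in $L^1$. The limits of its positive part therefore have no atom of mass $\ge2\pi$. Theorem \ref{RCL} gives $\tilde d_t\to\tilde d$ uniformly.

Consider a path whose endpoints lie outside the disks $E_y$. For each disk $E_{y'}$ in turn, replace the part of the path between its first and last visit to that disk by an arc of $\partial E_{y'}$. The new path lies in $\{\chi=1\}$, and its length has grown by less than $\epsilon$. Thus $|d_t-\tilde d_t|\le\epsilon$ and $|d-\tilde d|\le\epsilon$ for such endpoints. The lemma follows.
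\end{proof}

From now on $(\Sigma,d)$ is a compact Reshetnyak surface. By Lemma \ref{local} and Corollary \ref{cusp}, statement (b) of Theorem \ref{main} is equivalent to
\begin{equation}\label{tail}
\lim_{y\to\infty}\limsup_{t\to0}\diam(E_y,d_t)=0\quad\text{at every cusp.}
\end{equation}
As $t\to0$, we have $X_t\to\infty$, while $r_t\to0$ and $a_t\to a$ locally uniformly. So \eqref{criterion} is equivalent to
\begin{equation}\label{criterion2}
\lim_{y\to\infty}\limsup_{t\to0}\int_y^{X_t}a_t\,dx=0.
\end{equation}
We fix a cusp and write
$$
g(\tau)=v(\tau)(dx^2+d\theta^2),\qquad v(\tau)=e^{2w_\tau},\qquad v_0=e^{2w}.
$$
The next two lemmas compare this flow with $a_t$ from above and from below.

\begin{lem}\label{upper}
There is $C_1$ such that, for small $t$ and $1\le y\le X_t-1$,
$$
\diam(E_y,d_{C_1t})\le C\Big(\int_y^{X_t}a_t+\int_y^\infty a+\sqrt t\Big).
$$
\end{lem}

\begin{proof}
Put $T=C_1t$, with $C_1$ large. Lift the flow to the half plane $\{x>0,\ \theta\in\R\}$. For $\rho\le x$, the disk of radius $\rho$ centered at $(x,\theta)$ has initial area at most
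$$
A(\rho)=2\rho\int_{x-\rho}^{x+\rho}V_+.
$$
By Theorem \ref{TY}, $v(T)\le C_0T/\rho^2$ at $(x,\theta)$ whenever $A(\rho)\le T$. For $x\ge1$, set
$$
M(x)=\sup_{0<\rho\le1}\frac1{2\rho}\int_{x-\rho}^{x+\rho}V_+.
$$
We claim that
\begin{equation}\label{pointwise}
v(T)\le C(a_t^2+M)\qquad\text{for }x\ge1.
\end{equation}
If $r_t(x)\ge1$, then $A(r_t(x))\le2C_*t\le T$ by \eqref{mass}, so $v(T)\le Ca_t^2$. If $r_t(x)<1$ and $A(1)\le T$, then \eqref{radius} gives
$$
v(T)\le Ct\le C\int_{x-1}^{x+1}a^2\le CM.
$$
Finally, if $A(1)>T$, we choose $\rho<1$ with $A(\rho)=T$ and get $v(T)\le4C_0M$. This proves \eqref{pointwise}.

The weak type $(1,1)$ inequality for the maximal function implies, for $s\ge1$,
$$
\int_s^{s+1}\sqrt M\le C\Big(\int_{s-1}^{s+2}V_+\Big)^{1/2}\le C\int_s^{s+1}a.
$$
By \eqref{diameter} and \eqref{pointwise}, the annulus $\{y\le x\le X_t\}$ has $d_T$-diameter at most $C\int_y^{X_t}a_t+C\int_y^\infty a$.

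It remains to treat $E_{X_t}$. By Corollary \ref{cusp},
$$
\mu(E_{X_t-1})\le2\pi C_*\int_{X_t-1}^\infty a^2\le2\pi e^2C_*t\le T.
$$
Theorem \ref{TY}, now in the coordinate $z$, gives $\diam(E_{X_t},d_T)\le C\sqrt t$.
\end{proof}

The lower bound is the main step. We average $\log v$ in time, which turns the flow into an elliptic inequality. For this inequality there is an explicit subsolution, built from two Riccati equations.

\begin{lem}\label{lower}
Let $t$ be small and $T=t/(6C_*)$. Then
\begin{equation}\label{lowerbound}
a_t(x)\le C\Big(a(x)+\frac1T\int_0^Te^{\bar w_\tau(x)}d\tau\Big)\qquad\text{for }1\le x\le X_t.
\end{equation}
In particular, for $1\le y\le X_t-1$,
\begin{equation}\label{lowerdiam}
\int_y^{X_t}a_t\le C\int_y^\infty a+C\sup_{0<\tau\le t}\diam(E_y,d_\tau).
\end{equation}
\end{lem}

\begin{proof}
If $r_t(x)<1$, then $a_t(x)\le e\,a(x)$ by the slope bound. So we only have to consider points with $r_t(x)\ge1$.

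\emph{Step 1: an elliptic inequality.} On $(0,\infty)\times S^1$, set
$$
W=\frac1T\int_0^T\log v(\tau)\,d\tau.
$$
By Lemma \ref{flow}, $W\in L^1_{loc}$ and $\int_0^1\overline{|W|}\,dx\le C$. By \eqref{AB}, $v(\tau)\ge(\tau/T)v(T)$. Integrating this and the flow equation in time, we obtain
\begin{equation}\label{W}
T\Delta W=v(T)-v_0,\qquad v(T)\le e^{W+1}.
\end{equation}
Since $g(T)$ is a smooth metric at the cusp, there is a constant $C_T$ with
\begin{equation}\label{Winfty}
W\ge-2x-C_T.
\end{equation}

\emph{Step 2: a subsolution.} Let $q=V_-/(8T)$ on $[0,2X_t]$, and $q=0$ on $(2X_t,\infty)$. Let $f_\pm$ solve $f''=qf$, with $f_+(0)=1$, $f_+'(0)=0$, and $f_-=1$ on $[2X_t,\infty)$. Both are positive and convex, $f_+$ is nondecreasing, and $f_-$ is nonincreasing. The functions
$$
\alpha=f_+'/f_+,\qquad \beta=-f_-'/f_-
$$
are nonnegative and satisfy $\alpha'=q-\alpha^2$ and $\beta'=\beta^2-q$. Hence each of $\sup\alpha$, $\sup\beta$, $\int_0^\infty\alpha^2$ and $\int_0^\infty\beta^2$ is at most $\int_0^\infty q$. Their sum $b=\alpha+\beta$ is positive and bounded, and
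\begin{equation}\label{bL2}
T\int_0^\infty b^2\le\frac12\int_0^\infty V_-\le C.
\end{equation}
Moreover $(\log b)'=\beta-\alpha$, so that
$$
(\log b)''=\alpha^2+\beta^2-2q\ge\tfrac12b^2-2q.
$$

Let $\phi\in C^1$ vanish on $[0,X_t]$ and satisfy $\phi''=-V_-/(2T)$ on $(X_t,\infty)$. Then $\phi\le0$. By \eqref{mass} and the definition of $X_t$,
\begin{equation}\label{phi}
\lim_{x\to\infty}\phi'(x)\le-\frac{t}{2C_*T}=-3.
\end{equation}
Put $S=\log(Tb^2)-1+\phi$. Then
\begin{equation}\label{S}
TS''\ge Tb^2-4Tq-\tfrac12V_-\ge e^{S+1}-V_-.
\end{equation}

\emph{Step 3: comparison.} We have $\Delta(S-W)\in L^1_{loc}$. Since $v_0\ge V_-$, \eqref{W} and \eqref{S} give
$$
T\Delta(S-W)\ge e^{S+1}-e^{W+1}.
$$
By Kato's inequality, $(S-W)^+$ is subharmonic. Its mean value $m(x)$ is therefore a nonnegative convex function. By \eqref{Winfty} and \eqref{phi}, $m$ vanishes for large $x$, so it is nonincreasing. Using $S^+\le Tb^2$ and \eqref{bL2}, we get for $x\ge1$
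\begin{equation}\label{comparison}
S(x)-\overline W(x)\le m(x)\le\int_0^1\big(S^++\overline{|W|}\big)\le C.
\end{equation}

\emph{Step 4: the size of $b$.} The following is the usual comparison between the critical radius and a Green function on the diagonal; cf.\ \cite{CS}. Let $1\le x\le X_t$ and $r=r_t(x)\ge1$. Then $[x-r,x+r]\subset[0,2X_t]$. Suppose that $b(x)\le1/(2r)$. By convexity, $f_+\ge f_+(x)/2$ on $[x-r,x]$, and $f_-\ge f_-(x)/2$ on $[x,x+r]$. Integrating $f_\pm''=qf_\pm$ over these intervals, we find
$$
b(x)\ge\frac12\int_{x-r}^{x+r}q\ge\frac{t}{16C_*Tr}=\frac3{8r}.
$$
So $b(x)\ge3/(8r)$ in all cases. Since $\phi(x)=0$, \eqref{comparison} gives
$$
a_t(x)\le C\sqrt T\,b(x)\le Ce^{S(x)/2}\le Ce^{\overline W(x)/2}.
$$
Now $\overline W/2$ is the time average of $\bar w_\tau$, and \eqref{lowerbound} follows from Jensen's inequality.

By Lemma \ref{flow}, the metrics $g(\tau)$ satisfy the hypothesis of Lemma \ref{cylinder} with a fixed $\Lambda$. Integrating \eqref{lowerbound} and using \eqref{width}, we obtain \eqref{lowerdiam}.
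\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
The first assertions are Lemmas \ref{flow} and \ref{local}. By Lemma \ref{upper} and \eqref{lowerdiam}, \eqref{tail} holds if and only if \eqref{criterion2} holds at every cusp. Thus (b) and (c) are equivalent. Clearly (b) implies (a).

Assume (a), and let $h(t)=e^{2u_t'}g_*'$ be the flow, on a surface $\Sigma'$. We first show that it is isometric to the canonical flow. Since $\int|K|$ is bounded, $e^{2u'_t}$ has a limit $v'$ in $L^1$ as $t\to0$. If $v'=0$, then $h(t)$ has area $-4\pi\chi(\Sigma')t$, so $\chi(\Sigma')<0$. By \eqref{contraction}, $h(t)$ is then $2t$ times the hyperbolic metric and converges to a point. This is impossible, so $v'\ne0$.

The functions $u'_t$, with their mean values subtracted, converge in $L^1$ and almost everywhere along some sequence $t_k\to0$. We may assume that $e^{2u'_{t_k}}\to v'$ almost everywhere. On the set $\{v'>0\}$ we see that the mean values converge. Thus $v'=e^{2u'}$, where $\Delta u'$ is a finite measure, and $h(t)$ is the canonical flow of $g'=e^{2u'}g_*'$.

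By Lemma \ref{local}, the distance $d'$ of $g'$ is at most $\diam(\Sigma,d)$ outside a finite set $\cS'$. By \eqref{width} and Corollary \ref{cusp}, $(\Sigma',d')$ is a compact Reshetnyak surface. Restrict Gromov--Hausdorff approximations $(\Sigma',h(t))\to(\Sigma,d)$ to a countable dense subset of $\Sigma'\setminus\cS'$, and pass to a diagonal subsequence. The limit extends to a distance preserving map $(\Sigma',d')\to(\Sigma,d)$. It is onto, by invariance of domain. By Theorem \ref{RCL} and \eqref{contraction}, it carries $h(t)$ to $g(t)$.

Hence $(\Sigma,d_t)$ converges to $(\Sigma,d)$ in the Gromov--Hausdorff sense, and it remains to prove \eqref{tail}. Fix $\delta>0$. Let $F\subset\Sigma$ have the largest cardinality among the sets whose mutual $d$-distances exceed $\delta$. After moving $F$ slightly, we may assume $F\cap\cS=\emptyset$.

For small $t$, every point of $\Sigma$ lies within $d_t$-distance $2\delta$ of $F$. Otherwise, by Lemma \ref{local}, there would be $\eta>0$, times $t_k\to0$, and sets of $\#F+1$ points with mutual $d_{t_k}$-distances at least $\delta+\eta$. The Gromov--Hausdorff convergence would then contradict the choice of $F$.

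If $E_y\cap F=\emptyset$, every path from $E_{y+1}$ to $F$ meets the circle in \eqref{circle}. Therefore
$$
\limsup_{t\to0}\diam(E_{y+1},d_t)\le4\delta+\big(2\pi\mu(E_y)\big)^{1/2}.
$$
Letting $y\to\infty$ and then $\delta\to0$, we get \eqref{tail}.
\end{proof}

\section{Some applications}

\subsection{Cusps with small area}

Here we use the smallness of the negative curvature near a cusp.

\begin{proof}[The proof of Corollary \ref{gap}]
Assume \eqref{capacity}. By Jensen's inequality $2\pi t\le\mu(E_{X_t})$, so $tX_t\le C$. For $1\le y\le X_t-1$ and $0<\tau\le t$, put
$$
L(\tau)=\int_y^{X_t}\overline{e^{w_\tau}}\,dx,\qquad \eta(y,t)=\sup_{0<\tau\le t}\omega_\tau^-(E_y).
$$
We have $\partial_\tau e^{w_\tau}=-Ke^{w_\tau}$. By the Cauchy--Schwarz inequality and \eqref{AB},
$$
L'(\tau)\le\Big(\int_y^{X_t}\overline{K^-e^{2w_\tau}}\Big)^{1/2}\Big(\int_y^{X_t}\overline{K^-}\Big)^{1/2}\le\Big(\frac{\eta(y,t)X_t}{4\pi\tau}\Big)^{1/2}.
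$$
Since $v(\tau)\to v_0$ in $L^1$, we also have $L(0+)\le\int_y^\infty\sqrt{V_+}\le C\int_y^\infty a$. Hence
$$
\int_y^{X_t}e^{\bar w_\tau}dx\le L(\tau)\le C\int_y^\infty a+C\sqrt{\eta(y,t)}.
$$
By Lemma \ref{flow}, $\limsup_{t\to0}\eta(y,t)\le\omega^-(E_y)$. This tends to $0$ as $y\to\infty$, because $\omega^-$ has no atom at the cusp. Now \eqref{lowerbound} gives \eqref{criterion2}, and Theorem \ref{main} applies.

Next assume (1). By approximation, the inequality holds for functions that are Lipschitz with respect to $g_*$. Let $f=\min(x,X)/X$ on $E_0$, and $f=0$ elsewhere. Its Dirichlet energy is $2\pi/X$, so
$$
\tfrac14\min\{\mu(E_X),\mu(\Sigma\setminus E_0)\}\le C/X.
$$
This implies \eqref{capacity}.

Finally assume (2). Put $s(x)=\int_x^\infty a$ and $a^*(x)=\sup_{[x,\infty)}a$. By \eqref{slope} and \eqref{mass}, $a'\le Ca\,a^*s$ for large $x$. Integrating, we get $a^*\le a+Ca^*s^2$, so $a^*\le2a$ for large $x$. It follows that $xa(x)\le4s(x/2)$, and
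$$
x\,\mu(E_x)\le Cx\,a^*(x)s(x)\le Cs(x/2)s(x).
$$
Again \eqref{capacity} holds.
\end{proof}

\subsection{Cusps with infinitely many necks}

Both examples in Theorem \ref{examples} are built from the functions
$$
\varphi_{\lambda,\sigma}(x)=\frac{\lambda\sigma}{\cosh\sigma x},\qquad \int_\R\varphi_{\lambda,\sigma}=\pi\lambda,\qquad\int_\R\varphi_{\lambda,\sigma}^2=2\lambda^2\sigma.
$$

\begin{lem}\label{sum}
Let $\lambda_i,\sigma_i>0$ and $c_i\in\R$ be infinite sequences with $\sum\lambda_i<\infty$ and $\sum\sigma_i\le1/100$. Then
$$
a(x)=\sum_i\varphi_{\lambda_i,\sigma_i}(x-c_i)
$$
is the profile of the cusp of a rotationally symmetric compact Reshetnyak sphere which is smooth at all other points.
\end{lem}

\begin{proof}
The series converges with all its derivatives, and $a$ is integrable. Write its terms as $e^{w_i}$, and put $w=\log a$ and $p_i=e^{w_i}/a$. Then $\sum p_i=1$, $|w_i'|\le\sigma_i$, $w_i''<0$ and $\int|w_i''|=2\sigma_i$. We have $w'=\sum p_iw_i'$ and
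$$
w''=\sum p_iw_i''+\sum p_i(w_i'-w')^2\ge\sum w_i''.
$$
Hence
$$
\int_\R|w''|\le2\int_\R(w'')^-+2\sup|w'|\le6\sum\sigma_i<\frac1{2\pi}.
$$
So $w'$ has a limit at $+\infty$. This limit is at most $0$, since $a$ is integrable. It is at least $-\sigma_i$ for each $i$, since $w\ge w_i$. Thus it is $0$.

It follows that the metric $a^2(dx^2+d\theta^2)$ on $\{|z|\le e\}$ has curvature measure $2\pi\delta_0-w''dx\,d\theta$ and satisfies \eqref{small}. The origin is at finite distance. We close up the surface with a smooth rotationally symmetric cap.
\end{proof}

\begin{proof}[The proof of Theorem \ref{examples} (1)]
Take $\lambda_j=\sigma_j=2^{-j}$ for $j\ge10$. The centers $c_j$ will increase rapidly, with $c_{10}=2^{11}$. By uniqueness, the canonical flow is rotationally symmetric.

On $I_i=[c_i-2^i,c_i+2^i]$ we have $a\ge4^{-i}/2$, so $I_i\times S^1$ has area at least $\pi8^{-i}$. Let $16^{-j-1}\le t\le16^{-j}$, with $j$ large. By Lemma \ref{flow}, this area changes by at most $C16^{-j}$ up to time $t$. Hence each of $I_j$ and $I_{j+1}$ contains a point where $e^{w_t}\ge4^{-j-2}$.

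Let $R$ be the $g(t)$-length of the meridian between these two points, so that $R\le\diam(S^2,d_t)$. Regard $f=e^{w_t}$ as a function of the arclength $s\in[0,R]$. By \eqref{AB}, $f_{ss}=-Kf\le f/(2t)$. The maximum principle gives
$$
f\ge4^{-j-2}\,\frac{\cosh\big((s-R/2)/\sqrt{2t}\big)}{\cosh\big(R/(2\sqrt{2t})\big)}\ge4^{-j-2}e^{-R/\sqrt t}.
$$
Since $dx=ds/f$, we obtain
$$
c_{j+1}-c_j-2^{j+2}\le4^{j+2}R\exp(4^{j+1}R).
$$
It suffices to choose each $c_{j+1}$ so large that this inequality forces $R$ to exceed the maximum of $\Psi$ on $[16^{-j-1},16^{-j}]$.
\end{proof}

\subsection{Sharpness of the area condition}

To stay close to \eqref{capacity}, we replace each very long neck by many shorter ones. One larger bump behind them keeps the cap from reaching them too early.

\begin{proof}[The proof of Theorem \ref{examples} (2)]
For $j\ge10$ put $k=2^j$, and let $N=N_j\ge k^3$ be an integer to be chosen. Set
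$$
\sigma=\frac1{Nk},\qquad \ell=Nk^5,\qquad Y=N\ell,\qquad t_j=\frac{k^2}{N^2},
$$
and
$$
B_j(x)=\sum_{i=1}^N\varphi_{\sigma,\sigma}\big(x-Y-(i-\tfrac12)\ell\big)+\varphi_{1/k,\;k^4/N^2}(x-2Y).
$$
In $B_j$ the first parameters add up to $2/k$, and the second ones to at most $2/k$. So Lemma \ref{sum} applies to $a=\sum_{j\ge10}B_j$.

We first estimate the area. Let $C_j$ denote constants which depend on $j$ but not on $N$. Since $\sigma\ell=k^4\ge1$, we have $\sup B_j\le C_j/Y$. All centers lie in $[Y,2Y]$ and all second parameters are at least $1/Y$, so $\int B_j\le C_j$ and $\int|x|B_j\le C_jY$. Therefore
$$
x\int_x^\infty B_j^2\le C_j\min\{x/Y,1\}.
$$
Choose $N$ so large that $C_j/\sqrt Y\le4^{-j}$ and $C_j\le4^{-j}\psi(\sqrt Y)$. Treating $x\le\sqrt Y$ and $x\ge\sqrt Y$ separately, we see that the right side is at most $4^{-j}\psi(x)$ for all $x\ge1$. By Minkowski's inequality,
$$
\mu(E_x)=2\pi\int_x^\infty a^2\le2\pi\Big(\sum_{j\ge10}2^{-j}\Big)^2\frac{\psi(x)}x\le\frac{\psi(x)}x.
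$$

Now let $t=t_j$, with $j$ large. The square of the last term of $B_j$ has integral $t$ over $[2Y,\infty)$, so $X_t\ge2Y$. For $x\in[Y,2Y]$, the interval $[x-\ell,x+\ell]$ contains the $\ell/2$-neighborhood of one of the first $N$ centers. Hence
$$
\ell\int_{x-\ell}^{x+\ell}a^2\ge2\ell\sigma^3\tanh(\sigma\ell/2)\ge\ell\sigma^3=t.
$$
This means that $r_t(x)\le\ell$, and so
$$
\int_1^{X_t}a_t\ge Y\frac{\sqrt{t/2}}\ell=\frac{2^j}{\sqrt2}.
$$
Since $t_j\to0$, \eqref{lowerdiam} shows that $\limsup_{t\to0}\diam(S^2,d_t)=\infty$.
\end{proof}

\end{document}
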